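\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DM}{\mc D_{\mc M}}
\newcommand{\hP}{\widehat{\bb P}}
\newcommand{\hE}{\widehat{\bb E}}
\newcommand{\hI}{\widehat I}
\newcommand{\tP}{\widetilde{\bb P}}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title[Super-exponentially small events for the SSEP with slow boundary]{Large deviations for the SSEP with slow boundary:\\ sharp asymptotics of super-exponentially small events}
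\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional symmetric simple exclusion process on $n$ sites, with reservoirs acting at rate $n^{-\theta}$. Its dynamical rate function is infinite on trajectories which violate the Dirichlet condition, if $\theta<1$, or which change the total mass, if $\theta>1$. We compute the probabilities of such deviations up to a factor $e^{o(n)}$. The leading cost is $n^{2-\theta}$ times an explicit functional of the boundary densities when $\theta<1$, and $(\theta-1)n\log n$ times the total variation of the mass when $\theta>1$. Once this cost is removed, the empirical measure satisfies a full large deviations principle at speed $n$, with an explicit rate function. The known principle of Franco, Gon\c calves and Neumann is the case in which no constraint is imposed. The expansion holds for every measurable initial profile and every $\theta>-1$, $\theta\neq1$. It fails for $\theta\le-1$.
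\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric exclusion process in contact with reservoirs is one of the few systems out of equilibrium whose rare fluctuations can be analysed rigorously. When the reservoirs are slowed down by a factor $n^{-\theta}$, where $n$ is the size of the system, the density evolves in the diffusive scale by the heat equation. The boundary conditions are of Dirichlet type for $\theta<1$, of Robin type for $\theta=1$, and of Neumann type for $\theta>1$, see \cite{bmns}.

The large deviations at speed $n$ are known in each regime. The case $\theta=0$ goes back to \cite{bdgjl,blm,flm}. Franco, Gon\c calves and Neumann \cite{fgn} treated $\theta\in(0,1)\cup(1,\infty)$, for continuous initial profiles bounded away from $0$ and $1$. The critical case was then settled in \cite{fgln}, and extended to gradient models in \cite{bl}. In the non-critical cases the rate function depends on $\theta$ only through a constraint. For $\theta<1$ the boundary densities must be those of the reservoirs, and for $\theta>1$ the mass must be constant. About the events which break the constraint, the theorem of \cite{fgn} says only that they are super-exponentially small. Landim and Velasco \cite{lv} obtained large deviations for the mass when $\theta=2$, but in a longer time scale, where the mass typically moves and the speed is again $n$. For the steady state we refer to \cite{dhs}.

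Here we determine how small these events are, and how the system realizes them. Let $Z^n$ be the pair of occupation times of the two boundary sites if $\theta<1$, and the increment of the mass if $\theta>1$. We prove that
\[
\log\bb P\big[Z^n\in B,\ \pi^n\approx\pi\big]\;\approx\;-\,v_n\inf_BS\;-\;n\,I_B(\pi)\,,\qquad
v_n=\begin{cases}n^{2-\theta},&\theta<1,\\(\theta-1)\,n\log n,&\theta>1,\end{cases}
\]
in the sense of a large deviations principle at speed $n$ for the empirical measure $\pi^n$. The set $B$ may be, for instance, any uniform ball around any feasible path. Thus $\pi^n$ still satisfies a large deviations principle after conditioning on an event that the theorem of \cite{fgn} discards. For $\theta>1$ one can even prescribe the exact number of particles at finitely many times. We also show that two natural extensions are false: the result does not hold for $\theta\le-1$, and for $\theta>1$ it does not hold for all convex sets $B$ with non-empty interior.

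We now describe the proof. An exact change of measure extracts the factor $e^{-v_n\inf S}$. For $\theta<1$ it is dictated by a Lagrange multiplier, as in the conditional limit theorems of \cite{cs}, and it leads to time-dependent reservoirs. For $\theta>1$ it leads to the critical process. The difficulty is in the lower bound, where $Z^n$ must be controlled with precision $o(n/v_n)$, which a law of large numbers does not provide. For $\theta<1$ we steer the boundary noise by a feedback of entropy $o(n)$. For $\theta>1$ we reach a prescribed number of particles exactly, and then use a time change to move the optimal path away from the boundary of $B$.

We also need a joint principle for the density and the boundary currents of the auxiliary processes. It is of a known type \cite{bdgjl2,bola}, and we prove it because we need it with irregular rates and with the additional control just described. That part follows the scheme of \cite{kov}, in the relative entropy formulation of \cite{ma}. The approximation of trajectories rests on the $L^1$ stability of the controlled equation, an idea taken from \cite{dfg}, which we implement with the test functions of \cite{yw}. Expansions of rate functionals over several speeds appear, in the different context of metastability, in \cite{lms}.

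Section~\ref{s2} contains the statements and Section~\ref{s3} the basic estimates. Section~\ref{s4} is devoted to the perturbed processes. The upper and lower bounds are proved in Sections~\ref{s5} and~\ref{s6}, and the counterexamples in Appendix~\ref{app}.

\section{Statement of results}\label{s2}

\subsection{The model}
Fix $T>0$, $\alpha_0,\alpha_1\in(0,1)$ and $\theta\neq1$, and put $\kappa=\kappa_n=n^{1-\theta}$. The state space is $\{0,1\}^{\{1,\dots,n-1\}}$. The index $b\in\{0,1\}$ labels the two ends, and $x_0=1$, $x_1=n-1$. The process $\{\eta_t:t\in[0,T]\}$ has generator
\[
n^2\sum_{x=1}^{n-2}\big[f(\eta^{x,x+1})-f(\eta)\big]+n\kappa\sum_b\big[\alpha_b(1-\eta(x_b))+(1-\alpha_b)\eta(x_b)\big]\big[f(\eta^{x_b})-f(\eta)\big]\,,
\]
where $\eta^{x,x+1}$ exchanges two occupation variables and $\eta^x$ flips one. This is the process of \cite{fgn}, with $\alpha_0=\alpha$ and $\alpha_1=\beta$.

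\subsection{Empirical measure and boundary variables}
Let $\pi^n_t=\frac1n\sum_x\eta_t(x)\delta_{x/n}$. It belongs to the space $\mc M$ of positive measures on $[0,1]$ of mass at most one, endowed with the bounded Lipschitz distance. We write $\DM$ for the Skorohod space of $\mc M$-valued paths. The process starts from deterministic configurations such that $\pi^n_0\to\gamma(u)du$, where $\gamma:[0,1]\to[0,1]$ is measurable. Its law is denoted by $\bb P$, and $m_0=\int\gamma$.

Let $nK^{n,+}_b(t)$ and $nK^{n,-}_b(t)$ be the numbers of particles created and removed at $x_b$ up to time $t$. Define
\[
J^n_b=K_b^{n,+}-K_b^{n,-},\qquad\Gamma^n_b(t)=\int_0^t\eta_s(x_b)\,ds,\qquad
Z^n=\begin{cases}(\Gamma_0^n,\Gamma_1^n),&\theta<1,\\ J^n_0+J^n_1=\<\pi^n_\cdot-\pi^n_0,1\>,&\theta>1.\end{cases}
\]

\subsection{Notations}
We write $\|\cdot\|$ for uniform norms and distances on $[0,T]$, $\Var$ for total variation on $[0,T]$, $\iint$ for integrals over $[0,T]\times[0,1]$, and $\Ent$ for relative entropy. We set $\chi(p)=p(1-p)$ and $\Psi(k|p)=k\log(k/p)-k+p$, with the conventions $0/0=0$ and $0\log0=0$.

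A \emph{pair} $(\rho,j)$ consists of a weakly continuous path $\rho\in L^2(0,T;H^1)$ with $0\le\rho\le1$ and $\rho_0=\gamma$, and a function $j\in L^2([0,T]\times[0,1])$, such that $\p_t\rho+\p_uj=0$. It determines continuous boundary currents $J_0,J_1$ by
\begin{equation}\label{ce}
\<\rho_t-\gamma,H\>=\int_0^t\<j_s,\p_uH\>\,ds+\sum_bH(b)J_b(t)\,,\qquad H\in H^1.
\end{equation}
The traces of $\rho$ are denoted by $\rho_t(b)$. The pair has \emph{finite energy} if $\iint[j^2+(\p_u\rho)^2]/\chi(\rho)<\infty$. We identify $\rho$ with the path $\rho_t(u)du$. We let $Z(\rho)$ be the path $(\int_0^t\rho_s(b)ds)_b$ if $\theta<1$, and the path $\<\rho_t-\gamma,1\>$ if $\theta>1$.

\subsection{Large deviations principle}
Recall $v_n$ from the introduction. For $\theta<1$, the leading cost is
\[
S(\Gamma)=\sum_b\int_0^Ts_b(\dot\Gamma_b)\,dt\,,\qquad s_b(p)=\Big(\sqrt{\alpha_b(1-p)}-\sqrt{(1-\alpha_b)p}\,\Big)^2,
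\]
if $\Gamma(0)=0$ and each $\Gamma_b$ is Lipschitz with slope in $[0,1]$. For $\theta>1$, it is $S(z)=\Var z$ if $z(0)=0$. In all other cases $S=+\infty$. We write $S(B)=\inf_BS$.

To define the second cost, let
\[
\mc A(\rho,j)=\iint\frac{(j+\p_u\rho)^2}{4\chi(\rho)}\,.
\]
For $\theta<1$, and when the traces of $\rho$ have versions of bounded variation which are bounded away from $0$ and $1$, put
\begin{equation}\label{Isub}
I(\rho)=\inf_j\Big\{\mc A(\rho,j)+\sum_b\int_0^TM_b\,dJ_b\Big\}\,,\qquad M_b(t)=\frac12\log\frac{\rho_t(b)(1-\alpha_b)}{(1-\rho_t(b))\alpha_b}\,.
\end{equation}
The integral is defined by parts. For $\theta>1$, put
\begin{equation}\label{Isup}
I(\rho)=\inf_j\Big\{\mc A(\rho,j)+\sum_b\int_0^T\Big[k_b^+\log\frac{k_b^+}{\alpha_b(1-\rho_t(b))}+k_b^-\log\frac{k_b^-}{(1-\alpha_b)\rho_t(b)}-k_b^+-k_b^-\Big]dt\Big\}\,.
\end{equation}
Both infima run over pairs of finite energy. In \eqref{Isup} we also require that $J_0,J_1$ be absolutely continuous with $\dot J_0\dot J_1\ge0$, and $k_b^\pm$ are the positive and negative parts of $\dot J_b$. An empty infimum is $+\infty$.

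\begin{definition}\rm
For $\theta<1$, a set $B\subset C([0,T];\bb R^2)$ is \emph{admissible} if it is closed and convex, and its interior contains a path $\Gamma^\circ$ with $S(\Gamma^\circ)<\infty$.

For $\theta>1$, a set of real c\`adl\`ag paths is \emph{admissible} if it is a tube $B=\{z:\varphi^-\le z\le\varphi^+\}$ of the following kind. The walls $\varphi^-$ and $\varphi^+$, possibly infinite, are upper and lower semicontinuous respectively, and there is a continuous $z^\circ$ with $z^\circ(0)=0$, $0\le m_0+z^\circ\le1$ and $\varphi^-<z^\circ<\varphi^+$.
\end{definition}

For admissible $B$, let $I_B(\rho)=I(\rho)$ if $\rho$ belongs to some pair, $Z(\rho)\in B$ and $S(Z(\rho))=S(B)$. Let $I_B=+\infty$ on the rest of $\DM$. Lemma~\ref{mult} below shows that \eqref{Isub} applies to such $\rho$.

\begin{theorem}\label{main}
Let $\theta>-1$, $\theta\ne1$, and let $B$ be admissible. Then $I_B$ has compact level sets and is not identically infinite. Moreover:
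\begin{enumerate}[a)]
\item {\bf (Upper bound)} For every closed $\mc C\subset\DM$,
\[
\varlimsup_{n\to\infty}\tfrac1n\Big\{\log\bb P\big[Z^n\in B,\ \pi^n\in\mc C\big]+v_nS(B)\Big\}\le-\inf_{\mc C}I_B\,.
\]
\item {\bf (Lower bound)} For every open $\mc O\subset\DM$,
\[
\varliminf_{n\to\infty}\tfrac1n\Big\{\log\bb P\big[Z^n\in B,\ \pi^n\in\mc O\big]+v_nS(B)\Big\}\ge-\inf_{\mc O}I_B\,.
\]
\end{enumerate}
\end{theorem}

If $B$ is the whole space, then $S(B)=0$ and the boundary terms in \eqref{Isub} and \eqref{Isup} vanish. We then recover the principle of \cite{fgn}, with the rate function written in terms of the current and with no restriction on $\gamma$. As further examples, the event $\{\Gamma^n_0(T)\ge rT\}$ has $S(B)=Ts_0(r)$ for $\theta<1$ and $\alpha_0<r<1$. The event $\{Z^n(T)\ge a\}$ has $S(B)=a$ for $\theta>1$ and $0<a<1-m_0$.

\begin{corollary}\label{cor}
Let $\theta>-1$, $\theta\neq1$.
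\begin{enumerate}[a)]
\item If $B$ is admissible, then $\log\bb P[Z^n\in B]=-v_nS(B)-n\min I_B+o(n)$. Conditionally on $\{Z^n\in B\}$, $\pi^n$ satisfies a large deviations principle with speed $n$ and rate function $I_B-\min I_B$.
\item If $\theta<1$, then $Z^n$ satisfies a large deviations principle with speed $n^{2-\theta}$ and rate function $S$.
\item If $\theta>1$ and $\rho$ is any weakly continuous path with $0\le\rho\le1$ and $\rho_0=\gamma$, then
\[
\lim_{\eps\downarrow0}\varlimsup_{n\to\infty}\frac{\log\bb P[\,\|\pi^n-\rho\|<\eps\,]}{n\log n}=-(\theta-1)\Var\<\rho_\cdot,1\>\,,
\]
and the same holds with $\varliminf$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{exact}
Let $\theta>1$ and $0=t_0<\dots<t_p=T$. Let $N^n_0$ be the initial number of particles, and let $N^n_i$ be integers with $N_i^n/n\to m_i\in(0,1)$, $1\le i\le p$. Put $V_n=\sum_i|N^n_i-N^n_{i-1}|$. The measures
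\[
n^{(\theta-1)V_n}\,\bb P\big[\,n\<\pi^n_{t_i},1\>=N^n_i\text{ for all }i,\ \pi^n\in\cdot\,\big]
\]
satisfy the large deviations upper and lower bounds at speed $n$. The rate function equals $I$ on paths whose mass is $m_i$ at time $t_i$ and is monotone on each $[t_{i-1},t_i]$, and it is infinite elsewhere.
\end{theorem}

The restrictions in Theorem~\ref{main} cannot simply be dropped.

\begin{proposition}\label{counter}
Let $\alpha_0=\alpha_1=\frac12$ and $\gamma\equiv\frac12$. The lower bound of Theorem~\ref{main}, with $\mc O=\DM$, fails
\begin{enumerate}[a)]
\item for every $\theta\le-1$ and some admissible $B$;
\item for every $\theta>1$, some initial configurations, and some closed convex $B$ containing a uniform ball around a continuous $z^\circ$ with $z^\circ(0)=0$ and $0<m_0+z^\circ<1$.
\end{enumerate}
\end{proposition}

\section{Super-exponential estimates and replacement lemma}\label{s3}

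We work with a family of perturbed processes, whose law is denoted by $\hP$. Let $E$ be a bounded measurable function on $[0,T]\times[0,1]$, and $E_x(t)=n\int_{x/n}^{(x+1)/n}E(t,u)du$. Subject to exclusion, particles jump from $x$ to $x+1$ at rate $n^2e^{E_x/n}$, and from $x+1$ to $x$ at rate $n^2e^{-E_x/n}$. At the boundary we consider two regimes.
\begin{itemize}
\item[(D)] Here $\theta<1$. Particles are created and removed at $x_b$ at rates $n\kappa a_b^+(t)$ and $n\kappa a_b^-(t)$, where $a_b^\pm$ have bounded variation and are bounded away from $0$. We put $c_b=a_b^++a_b^-$, $r_b=a_b^+/c_b$ and $Y^n=(\pi^n,\Gamma^n,J^n)$.
\item[(R)] The rates are $na_b^+(t)$ and $na_b^-(t)$, where $a_b^\pm\ge0$ are bounded and measurable. We put $Y^n=(\pi^n,\Gamma^n,J^n,K^n)$.
\end{itemize}
The paths $Y^n$ are viewed in the corresponding Skorohod space.

\subsection{Exponential tightness}
Let $W_x(t)$ be the net number of jumps from $x$ to $x+1$. For $G\in C^1([0,T]\times[0,1])$, the process
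\begin{equation}\label{mart}
\exp\Big\{\frac1n\sum_{x=1}^{n-2}\int_0^tG(s,\tfrac xn)\,dW_x(s)-n\int_0^t\Xi^G_s\,ds\Big\}
\end{equation}
is a martingale of mean one, where, by Taylor's formula,
\[
\Xi^G=\sum_xG(\tfrac xn)\big(\eta(x)-\eta(x+1)\big)+\frac1n\sum_x\Big(E_xG(\tfrac xn)+\tfrac12G(\tfrac xn)^2\Big)\big(\eta(x)-\eta(x+1)\big)^2+O(\tfrac1n)\,.
\]

\begin{lemma}\label{tight}
The following bounds hold uniformly in the initial configuration and in the boundary rates, which may be any bounded predictable processes. For $\lambda>0$ and $n$ large, $\hE\, e^{\lambda n\|J^n\|}\le e^{C(\lambda)n}$. For $\eps>0$,
\[
\lim_{\delta\downarrow0}\varlimsup_{n\to\infty}\tfrac1n\log\hP\Big[\sup_{|t-s|\le\delta}\big\{d(\pi^n_t,\pi^n_s)+|J^n(t)-J^n(s)|\big\}>\eps\Big]=-\infty\,.
\]
\end{lemma}

\begin{proof}
For $G\in C^1[0,1]$ let $w^n_t(G)=n^{-2}\sum_xG(\frac xn)W_x(t)$. A summation by parts gives $\Xi^{\pm\lambda G}\le C(\lambda+\lambda^2)$, with $C$ depending only on $\|G\|_{C^1}$ and $\|E\|_\infty$. By Doob's inequality,
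\[
\hP\Big[\sup_{s\le t\le s+\delta}|w^n_t(G)-w^n_s(G)|>y\Big]\le2e^{-n[\lambda y-C(\lambda+\lambda^2)\delta]}\,.
\]
Hence both bounds hold for $w^n(G)$. Conservation of particles gives
\[
\<\pi^n_t-\pi^n_0,H\>=w^n_t(\nabla_n^+H)+\sum_bH(\tfrac{x_b}n)J_b^n(t)\,,
\]
where $\nabla^+_n$ is the discrete derivative. Taking $H\in C^2_c(0,1)$ proves the claim for $\pi^n$, since the exclusion rule bounds the mass near the boundary. Taking $H$ affine proves the claims for $J^n$.
\end{proof}

The paths $\Gamma^n$ are Lipschitz, and in case (R) the increments of $nK_b^{n,\pm}$ are dominated by those of a Poisson process of rate $Cn$. Therefore $Y^n$ is exponentially tight. Since its jumps are of order $1/n$, a small neighbourhood of a discontinuous path has probability zero for large $n$. It is thus enough to estimate the probabilities of uniform balls around continuous paths.

\subsection{Estimates on Dirichlet forms}
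For a probability $\mu$ on configurations, let $D(\mu)=\sum_xD_x(\mu)$, where
\[
D_x(\mu)=\sum_{\eta:\,\eta(x)=1,\,\eta(x+1)=0}\Big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^{x,x+1})}\Big)^2.
\]

\begin{lemma}\label{dir}
Let $\bb Q_n$ be laws on trajectories with $\Ent(\bb Q_n|\hP)=O(n)$, and let $\mu_t$ be the law of $\eta_t$ under $\bb Q_n$. Then $\int_0^TD(\mu_t)\,dt=O(1/n)$.
\end{lemma}

\begin{proof}
In case (R) let $\nu_t$ be the uniform measure. In case (D) let $\nu_t$ be the Bernoulli product measure whose log-odds are affine in $x$ and equal $\log(a_b^+/a_b^-)$ at $x_b$. Let $\widehat{\mc L}_t$ be the generator, and let $f\ge0$ be such that $\mu=f^2\nu_t$ is a probability. Consider the transitions between $\eta$ and $\eta^{x,x+1}$, where $\eta(x)=1$ and $\eta(x+1)=0$. Put $p=\sqrt{\mu(\eta)}$, $q=\sqrt{\mu(\eta^{x,x+1})}$ and $y=E_x/n$. Their contribution to $\<f,\widehat{\mc L}_tf\>_{\nu_t}$ is
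\[
n^2\big[2\cosh(y-h)pq-e^{y}p^2-e^{-y}q^2\big]\le-\tfrac{n^2}2(p-q)^2+C(p^2+q^2)\,,
\]
where $h=O(1/n)$ is half the increment of the log-odds. The boundary contributes at most $Cn$ in case (R). It contributes at most $0$ in case (D), by reversibility. Thus $\<f,\widehat{\mc L}_tf\>_{\nu_t}\le-\frac{n^2}2D(\mu)+Cn$.

Let $V_t(\eta)$ be bounded and such that $\mu(V_t)\le D(\mu)$ for all $\mu$ and $t$. We claim that
\[
\hE\exp\Big\{\frac{n^2}2\int_0^TV_t(\eta_t)dt\Big\}\le e^{Cn}.
\]
In case (R), and in case (D) when the $a_b^\pm$ are step functions, differentiate the $L^2(\nu_t)$ norm of the solution of the Feynman--Kac equation and use the preceding bound. A change from $\nu_s$ to $\nu_t$ costs a factor $\exp\{Cn\sum|a_b^\pm(t)-a_b^\pm(s)|\}$, and evaluating at the initial configuration costs a factor $e^{Cn}$. The general case follows, for fixed $n$, by approximating $a^\pm_b$ uniformly by step functions of no larger variation.

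The entropy inequality now gives $\int\mu_t(V_t)dt=O(1/n)$. Finally, $(p-q)^2\ge(1-y)p^2+(1-1/y)q^2$ for every $y>0$, and equality is approached with $y=(q+\eps)/(p+\eps)$, $\eps\downarrow0$. This provides functions $V$ as above with $\int\mu_t(V_t)dt\to\int D(\mu_t)dt$.
\end{proof}

\subsection{Replacement lemma}
Let $\rho^n_t$ be the linear interpolation of the values $\mu_t(\eta(x))$ at the points $x/n$, extended by constants near $0$ and $1$. Let $\mathsf m^n_t(u)=\mu_t((\eta(x)-\eta(x+1))^2)$ for $u\in[\frac xn,\frac{x+1}n)$, $1\le x\le n-2$, and $\mathsf m^n_t(u)=0$ otherwise.

\begin{lemma}\label{repl}
Assume that $\Ent(\bb Q_n|\hP)=O(n)$ and that $(\pi^n,\Gamma^n)$ converges in $\bb Q_n$-probability to a deterministic continuous path $(\rho,\Gamma)$. Then $\mathsf m^n\to2\chi(\rho)$ in $L^1$, and $\rho^n\to\rho$ weakly in $L^2(0,T;H^1)$. Moreover, $\dot\Gamma_b(t)=\rho_t(b)$ and $\iint(\p_u\rho)^2/\chi(\rho)<\infty$.
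\end{lemma}

\begin{proof}
Split the sites into $k$ consecutive blocks of length $\ell\approx n/k$. A transposition within a block is a product of adjacent transpositions, each used at most twice. By the triangle and Cauchy--Schwarz inequalities, it moves $\sqrt{\mu_t}$ by at most $C\sqrt{\ell D(\mu_t)}$ in $\ell^2$. Hence, if $x,x+1$ and $y\ne y'$ lie in the same block,
\[
\big|\mu_t\big((\eta(x)-\eta(x+1))^2\big)-\mu_t\big((\eta(y)-\eta(y'))^2\big)\big|\le C\sqrt{\ell D(\mu_t)}\,.
\]
The average of $(\eta(y)-\eta(y'))^2$ over $y\ne y'$ is $\frac{2\ell}{\ell-1}\chi(\bar\eta)$, where $\bar\eta$ is the density of the block. By Lemma~\ref{dir} the error, integrated in time, is $O(k^{-1/2})$. Letting $n\to\infty$ and then $k\to\infty$ proves the first claim.

By the Cauchy--Schwarz inequality, $(\p_u\rho^n_t)^2\le2n^2D_x(\mu_t)\mathsf m^n_t$ on $[\frac xn,\frac{x+1}n)$. So $\rho^n$ is bounded in $L^2(0,T;H^1)$ and converges weakly to $\rho$. The traces converge weakly too, which identifies $\dot\Gamma_b$. The same inequality gives $|\iint G\,\p_u\rho|\le C(\iint G^2\chi(\rho))^{1/2}$ for all continuous $G$, which is the last claim.
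\end{proof}

\section{Perturbed processes}\label{s4}

To a pair $(\rho,j)$ we associate the path $Y=(\rho,\Gamma,J)$, where $\Gamma_b(t)=\int_0^t\rho_s(b)ds$. In case (R) we add functions $K_b^\pm(t)=\int_0^tk_b^\pm$, with $k_b^\pm\ge0$ and $K_b^+-K_b^-=J_b$. By \eqref{ce}, $Y$ determines $j$. If the pair has finite energy and, in case (D), $\rho(b)=r_b$, we define
\[
\hI(Y)=\iint\frac{(j+\p_u\rho-2\chi(\rho)E)^2}{4\chi(\rho)}+\sum_b\int_0^T\Big[\Psi\big(k_b^+\big|a_b^+(1-\rho_t(b))\big)+\Psi\big(k_b^-\big|a_b^-\rho_t(b)\big)\Big]dt\,,
\]
the sum being present only in case (R). For all other paths $\hI=+\infty$.

\subsection{Upper bound}

\begin{proposition}\label{up}
For every continuous $Y$, $\ \lim_{\eps\downarrow0}\varlimsup_n\frac1n\log\hP[\,\|Y^n-Y\|<\eps\,]\le-\hI(Y)$.
\end{proposition}

\begin{proof}
Suppose that the left-hand side equals $-c_*>-\infty$. Along a subsequence there are $\eps_n\to0$ such that the law $\bb Q_n$ of the process conditioned on $\|Y^n-Y\|<\eps_n$ has entropy $n(c_*+o(1))$. Lemma~\ref{repl} applies to $\bb Q_n$. We use the fact that the $\bb Q_n$-expectation of the logarithm of a positive $\hP$-martingale of mean one is at most $\Ent(\bb Q_n|\hP)$.

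In case (D), use the exponential martingale of $n\int h\,dJ^n_b$, for $h\in C^1[0,T]$. Dividing by $n\kappa$ and letting $n\to\infty$ gives
\[
\int_0^T\big[a_b^+(1-\rho_t(b))(e^h-1)+a_b^-\rho_t(b)(e^{-h}-1)\big]dt\ge0\,.
\]
Since $h$ is arbitrary, $\rho(b)=r_b$.

By conservation of particles, $W_{\lfloor nu\rfloor}(t)/n$ converges uniformly under $\bb Q_n$ to $w_t(u)=J_0(t)-\int_0^u(\rho_t-\gamma)$, and $w_t(1)=-J_1(t)$. Use \eqref{mart}, multiplied in case (R) by the exponential martingale of $n\sum\int h_b^\pm dK_b^{n,\pm}$. By Lemma~\ref{repl},
\begin{align*}
c_*\ge{}&\<w_T,G_T\>-\iint w\,\p_tG+\iint\big[G\,\p_u\rho-2\chi(\rho)EG-\chi(\rho)G^2\big]\\
&+\sum_{b,\pm}\Big\{\int h_b^\pm\,dK_b^\pm-\int p_b^\pm(e^{h_b^\pm}-1)\,dt\Big\}\,,
\end{align*}
where $p_b^+=a_b^+(1-\rho(b))$, $p_b^-=a_b^-\rho(b)$, and the last line is absent in case (D). By the Riesz theorem, $j=\p_tw$ exists and $j+\p_u\rho-2\chi(\rho)E=\sqrt{\chi(\rho)}\,g$ with $g\in L^2$. The supremum of the first line over $G$ is $\frac14\iint g^2$. Thus $(\rho,j)$ is a pair of finite energy, with boundary currents $J$. The supremum over $h_b^\pm$ is infinite unless $K_b^\pm$ is absolutely continuous, and then it is $\int\Psi(k_b^\pm|p_b^\pm)dt$. Hence $c_*\ge\hI(Y)$.
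\end{proof}

\subsection{Uniqueness and hydrodynamic limit}

\begin{lemma}\label{comp}
Let $(\rho,j)$ and $(\rho',j')$ be pairs. Put $\xi=\rho'-\rho$, $F=j+\p_u\rho$ and $F'=j'+\p_u\rho'$. Let $\Theta\in C^2(\bb R)$ be convex, with $\Theta(0)=\Theta'(0)=0$. If $J$ and $J'$ are absolutely continuous, then for all $t$,
\begin{multline*}
\int_0^1\Theta(\xi_t)du+\frac12\int_0^t\!\!\int_0^1\Theta''(\xi)(\p_u\xi)^2\\
\le\frac12\int_0^t\!\!\int_0^1\Theta''(\xi)(F'-F)^2+\sum_b\int_0^t\Theta'(\xi_s(b))(\dot J'_b-\dot J_b)\,ds\,.
\end{multline*}
If the traces of $\xi$ vanish, this holds without the last sum, for arbitrary $J$ and $J'$.
\end{lemma}

\begin{proof}
Extend $\xi$, $j'-j$ and $J'-J$ by $0$ to negative times, and convolve them in time with a smooth kernel supported in $(0,\delta)$. Then $\xi^\delta\in C^1([0,T];H^1)$ and $\xi_0^\delta=0$. By \eqref{ce},
\[
\frac d{dt}\int\Theta(\xi^\delta)=\big\<(j'-j)^\delta,\Theta''(\xi^\delta)\p_u\xi^\delta\big\>+\sum_b\Theta'(\xi^\delta(b))\frac d{dt}(J_b'-J_b)^\delta.
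\]
Integrate and let $\delta\downarrow0$. The functions $\xi^\delta$ are bounded, converge in $L^2(0,T;H^1)$, and converge weakly at each time. So the right-hand side converges and the left-hand side is lower semicontinuous. Conclude with $j'-j=-\p_u\xi+F'-F$ and Young's inequality.
\end{proof}

\begin{proposition}\label{hydro}
There is a unique pair such that $j=-\p_u\rho+2\chi(\rho)E$ and
\[
\rho(b)=r_b\ \text{ in case {\rm(D)}},\qquad\dot J_b=a_b^+(1-\rho(b))-a_b^-\rho(b)\ \text{ in case {\rm(R)}}.
\]
Let $Y^*$ be the associated path, with $k_b^+=a_b^+(1-\rho(b))$ and $k_b^-=a_b^-\rho(b)$ in case {\rm(R)}. Then $\hI(Y^*)=0$, and for each $\eps>0$ there is $c>0$ such that $\hP[\,\|Y^n-Y^*\|\ge\eps\,]\le e^{-cn}$ for large $n$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{comp} with $\Theta(y)=y^2/2$ and Gronwall's inequality, because $|F'-F|\le2\|E\|_\infty|\xi|$ and the boundary sum is non-positive. Every zero of $\hI$ is a solution. By Proposition~\ref{up} and exponential tightness, a closed set containing no zero of $\hI$ has exponentially small probability. This proves both existence and the estimate.
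\end{proof}

\subsection{The $\hI$-density}
In the rest of this section the reference law $\hP$ has $E=0$ and, in case (R), $a_b^+=\alpha_b$ and $a_b^-=1-\alpha_b$.

\begin{lemma}\label{dense}
Let $\hI(Y)<\infty$ and $\eps>0$. There is a perturbed process in the same regime, with a bounded field $E'$, whose hydrodynamic limit $Y'$ satisfies $\|Y'-Y\|<\eps$ and $\hI(Y')\le\hI(Y)+\eps$. In case {\rm(D)} its boundary rates are those of $\hP$. In case {\rm(R)} its boundary rates vanish whenever the corresponding $k_b^\pm$ does.
\end{lemma}

\begin{proof}
Write $F=j+\p_u\rho=\sqrt{\chi(\rho)}\,g$, with $g=0$ where $\chi(\rho)=0$. Then $\mc A(\rho,j)=\frac14\iint g^2$. For $\ell\ge1$ let $g_\ell=g\mathbf 1_{|g|\le\ell}$. Let $\sigma_\ell=\min\{\sqrt\chi,\ell\chi\}$ on $[0,1]$ and $\sigma_\ell=0$ elsewhere; this function is Lipschitz. In case (R) put $A_b^+=k_b^+/(1-\rho(b))$, $A_b^-=k_b^-/\rho(b)$, and $\bar A_b^\pm=A_b^\pm\wedge L$, where $L\ge3$.

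We solve
\[
\p_t\rho'=\p_u^2\rho'-\p_uF',\qquad F'=\sigma_\ell(\rho')g_\ell,\qquad\rho_0'=\gamma\,,
\]
with $\rho'-\rho\in L^2(0,T;H^1_0)$ in case (D), and with $\dot J_b'=\bar A_b^+(1-\rho'(b))-\bar A_b^-\rho'(b)$ in case (R). For given $F'\in L^2$, the linear problem has a unique solution by Lions' theorem \cite{lm}, applied in case (D) to $\rho'-\rho$. The squared $L^2$ distance of two such solutions at time $t$ is at most the squared $L^2([0,t]\times[0,1])$ distance of their data $F'$. So Picard's iteration converges. Testing with $(\rho'-1)_+$ and $(\rho')_-$ gives $0\le\rho'\le1$, because $F'$ vanishes where $\rho'\notin[0,1]$.

The field $E'=F'/2\chi(\rho')$ is bounded. By Proposition~\ref{hydro}, the resulting path $Y'$ is the hydrodynamic limit for $E'$ and, in case (R), the rates $\bar A$. Since $\sigma_\ell^2\le\chi$, we have $\mc A(\rho',j')\le\mc A(\rho,j)$.

We now compare $\rho'$ with $\rho$. For $\delta>0$ choose an even $\Theta$ such that $\Theta''$ is supported in $[-\delta,\delta]$, $0\le\Theta''(y)\le\delta/|y|$ and $\int_0^\delta\Theta''=1$. Then $|\Theta'|\le1$, and both $\Theta(y)$ and $y\Theta'(y)$ are at least $|y|-\delta$. We have
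\[
(F'-F)^2\le2\big(F'-\sqrt{\chi(\rho')}\,g\big)^2+2|\xi|g^2,
\]
and the first term vanishes in $L^1$ as $\ell\to\infty$, uniformly in $\rho'$. In case (R), $\dot J_b'-\dot J_b$ differs from $-(\bar A_b^++\bar A_b^-)\xi(b)$ by at most $\sum_\pm k_b^\pm\mathbf 1\{A_b^\pm>L\}$. Apply Lemma~\ref{comp}, and let $\ell\to\infty$ and then $\delta\downarrow0$. We get
\begin{equation}\label{stab}
\varlimsup_{\ell\to\infty}\sup_t\Big\{\|\xi_t\|_{L^1}+\sum_{b,\pm}\int_0^t\bar A_b^\pm|\xi_s(b)|\,ds\Big\}\le e_L:=\sum_{b,\pm}\int_{\{A_b^\pm>L\}}k_b^\pm\,dt\,.
\end{equation}
In case (D) the sums are absent and the right-hand side is $0$. In that case $F'\to F$ in $L^1$, and $\int_0^1(j'-j)du=\int_0^1(F'-F)du$. So $J'\to J$ uniformly by \eqref{ce}, and the proof is complete.

In case (R), $\hI(Y)<\infty$ implies $\int k_b^\pm\log_+A_b^\pm<\infty$, so $e_L\log L\to0$. Lemma~\ref{comp} with $\Theta(y)=y^2/2$ bounds $\iint(\p_u\xi)^2$ uniformly in $\ell$ and $L$. By \eqref{stab} and the inequality $\xi_t(b)^2\le C\|\xi_t\|_{L^2}\|\xi_t\|_{H^1}$, the traces of $\xi$ vanish in $L^2$ as $\ell\to\infty$ and then $L\to\infty$. Hence $\Gamma'\to\Gamma$, and \eqref{stab} also gives $K'\to K$.

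The cost of the creations for $Y'$ is $\int(1-\rho'(b))\Psi(\bar A_b^+|\alpha_b)dt$. Since $\Psi(\bar A_b^+|\alpha_b)\le C(1+\bar A_b^+\log L)$, replacing $\rho'$ by $\rho$ produces an error which vanishes in the same limit, by \eqref{stab}. Finally, $\Psi(\bar A_b^+|\alpha_b)\le\Psi(A_b^+|\alpha_b)$. The removals are treated in the same way.
\end{proof}

\subsection{Lower bound with control of the boundary}

\begin{proposition}\label{low}
If $\hI(Y)<\infty$ and $\eps>0$, then $\varliminf_n\frac1n\log\hP[\,\|Y^n-Y\|<\eps\,]\ge-\hI(Y)$. The bound remains true if the event also requires:
\begin{enumerate}[(i)]
\item in case {\rm(R)}, that $K_b^{n,\pm}\equiv0$ for each $(b,\pm)$ such that $K_b^\pm\equiv0$;
\item in case {\rm(D)} with $\theta>-1$, that $\|\kappa(\Gamma^n-\Gamma)-y\|<\eps$, for a given continuous $y$ with $y(0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bb Q$ be the law of the process given by Lemma~\ref{dense}. Its entropy with respect to $\hP$ is the expected time integral of the sum, over all transitions, of $\Psi(\text{new rate}\,|\,\text{old rate})$. We have $n^2\Psi(e^{\pm E'_x/n}|1)=\frac12(E_x')^2+O(1/n)$. Proposition~\ref{hydro} and Lemma~\ref{repl}, with $\bb Q$ as reference law, then give $\frac1n\Ent(\bb Q|\hP)\to\hI(Y')$. For any events $\mc G_n$,
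\begin{equation}\label{entlow}
\log\hP[\mc G_n]\ge-\big(\Ent(\bb Q|\hP)+\log2\big)/\bb Q[\mc G_n]\,.
\end{equation}
This proves the first claim and (i).

For (ii), observe that $\Gamma'=\Gamma$ and that, under $\bb Q$,
\begin{equation}\label{N}
\mc N_b(t)=\int_0^t\frac{dJ_b^n}{c_b}+\kappa\big(\Gamma_b^n(t)-\Gamma_b(t)\big)
\end{equation}
is a martingale. At each time exactly one flip is possible at $x_b$. Its rate $\mathsf r_t$ is bounded above and below by constant multiples of $n\kappa$, and it changes $\mc N_b$ by $\zeta_t=\pm1/nc_b(t)$. Choose $\tilde y_b\in C^1$, with $\tilde y_b(0)=0$, within $\eps/4$ of $y_b+\int_0^\cdot c_b^{-1}dJ'_b$. Put
\[
X=\mc N_b-\tilde y_b,\qquad\lambda=(\log n)^2,\qquad\omega=C_1\lambda\kappa/n\,.
\]
Define $\bb Q'$ by multiplying $\mathsf r_t$, at each of the two ends, by $1+u_t$, where
\[
\mathsf r_t\zeta_tu_t=\dot{\tilde y}_b(t)-\omega\tanh(\lambda X_{t-})\,.
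\]
Then $|u_t|\le C(1/\kappa+\lambda/n)\to0$, and
\[
\Ent(\bb Q'|\bb Q)\le Cn\kappa\,(1/\kappa+\lambda/n)^2\le C\big(n^\theta+\lambda^2n^{-\theta}\big)=o(n)\,.
\]
Under $\bb Q'$ the drift of $X$ is $-\omega\tanh(\lambda X)$. The drift of $\cosh(\lambda X)$ is therefore at most
\[
-\omega\lambda\big(\cosh(\lambda X)-1\big)+C\lambda^2\tfrac\kappa n\cosh(\lambda X)\le\omega\lambda\,,
\]
if $C_1$ is large enough. By optional stopping, $\bb Q'[\,\|X\|\ge\eps/4\,]\le(1+\omega\lambda T)/\cosh(\lambda\eps/4)\to0$.

Since $\Ent(\bb Q'|\bb Q)=o(n)$, the exponential bound of Proposition~\ref{hydro} shows that $Y^n\to Y'$ also in $\bb Q'$-probability. As $1/c_b$ has bounded variation, the integral in \eqref{N} converges uniformly to $\int_0^\cdot c_b^{-1}dJ_b'$. So the event in (ii) has $\bb Q'$-probability tending to one. Lemma~\ref{repl} applies to $\bb Q'$ and gives $\frac1n\Ent(\bb Q'|\hP)\to\hI(Y')$. Apply \eqref{entlow} to $\bb Q'$.
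\end{proof}

By Propositions~\ref{up} and~\ref{low} and exponential tightness, $Y^n$ satisfies under $\hP$ a large deviations principle with rate function $\hI$, and $\hI$ has compact level sets.

\section{Large deviations upper bound}\label{s5}

\subsection{The case $\theta<1$}
The functional $S$ is strictly convex and lower semicontinuous on its compact domain. It therefore has a unique minimizer $\Gamma^*$ on an admissible set $B$.

\begin{lemma}\label{mult}
There is a pair $\Lambda$ of finite signed measures on $[0,T]$ such that $\<\Lambda,\Gamma-\Gamma^*\>\ge0$ for all $\Gamma\in B$, and $r_b:=\dot\Gamma_b^*$ satisfies $s_b'(r_b(t))=f_b(t):=\Lambda_b((t,T])$. In particular, $r_b$ has bounded variation and is bounded away from $0$ and $1$.
\end{lemma}

\begin{proof}
The convex indicator of $B$ is continuous at $\Gamma^\circ$, where $S$ is finite. So the subdifferential of the sum of these two convex functions is the sum of their subdifferentials \cite[Chapter I, Proposition 5.6]{et}. This gives $\Lambda\in\p S(\Gamma^*)$ satisfying the stated inequality. On the domain of $S$ we have $\<\Lambda,\Gamma\>=\sum_b\int f_b\dot\Gamma_b\,dt$. Hence $r_b(t)$ maximizes $pf_b(t)-s_b(p)$ over $p\in[0,1]$ for a.e.\ $t$. Finally, $s_b'$ is a diffeomorphism from $(0,1)$ onto $\bb R$.
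\end{proof}

Let $M_b$ be given by \eqref{Isub} with traces $r_b$. Let $\hP$ be the process of type (D) with $E=0$, $a_b^+=\alpha_be^{M_b}$ and $a_b^-=(1-\alpha_b)e^{-M_b}$. Then $a_b^+/c_b=r_b$, so the notation is consistent. We have
\[
s_b(p)=\sup_{M\in\bb R}\big\{\alpha_b(1-p)(1-e^M)+(1-\alpha_b)p(1-e^{-M})\big\}\,,
\]
and for $p=r_b$ the supremum is attained at $M_b$. The corresponding affine function of $p$ is thus tangent to $s_b$ at $r_b$:
\[
(\alpha_b-a_b^+)(1-p)+(1-\alpha_b-a_b^-)p=s_b(r_b)+f_b\,(p-r_b)\,.
\]
Put $\Phi(J)=\sum_b\int M_b\,dJ_b$. Girsanov's formula now reads
\begin{equation}\label{RN1}
e^{v_nS(B)}\,\frac{d\bb P}{d\hP}=\exp\big\{-n\Phi(J^n)-v_n\<\Lambda,\Gamma^n-\Gamma^*\>\big\}\,.
\end{equation}
By Lemma~\ref{mult},
\[
e^{v_nS(B)}\bb P[Z^n\in B,\ \pi^n\in\mc C]\le\hE\big[e^{-n\Phi(J^n)};\,\pi^n\in\mc C\big]\,.
\]
An integration by parts shows that $|\Phi(J)|\le C\|J\|$, so $\Phi$ is continuous at continuous paths. Lemma~\ref{tight} provides the moment condition of Varadhan's lemma \cite[Section 4.3]{dz}. The upper bound follows, because $I_B(\rho)$ is the infimum of $\hI(Y)+\Phi(J)$ over the paths $Y$ with first component $\rho$.

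Lemma~\ref{tight} and Proposition~\ref{low} also give $\hI(Y)\ge\lambda\|J\|-C(\lambda)$ for every $\lambda$. Hence $\hI+\Phi$ has compact level sets, and so does $I_B$. The function $I_B$ is finite at the hydrodynamic limit of $\hP$.

\subsection{The case $\theta>1$}
Let $\tP$ be the law of the critical process, which is of type (R) with $E=0$, $a_b^+=\alpha_b$ and $a_b^-=1-\alpha_b$. Put
\[
\mc K^n=\sum_{b,\pm}K_b^{n,\pm}(T)=\Var Z^n,\qquad\mathsf U(\Gamma)=\sum_b\big[\alpha_b(T-\Gamma_b(T))+(1-\alpha_b)\Gamma_b(T)\big]\in[0,2T]\,.
\]
By Girsanov's formula,
\begin{equation}\label{RN2}
\bb P=e^{-v_n\mc K^n}\,\mathbf R_n\,,\qquad\text{where}\quad\mathbf R_n=e^{(1-\kappa)n\mathsf U(\Gamma^n)}\,\tP\,.
\end{equation}
Since $\kappa\to0$, under the measures $\mathbf R_n$ the paths $Y^n$ satisfy the large deviations bounds with rate function $\widetilde I=\hI-\mathsf U$. This function has compact level sets, and it is the expression in braces in \eqref{Isup}, now for arbitrary $k_b^\pm\ge0$. Proposition~\ref{low}(i) also carries over to $\mathbf R_n$.

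On $\{Z^n\in B\}$ we have $\mc K^n\ge S(B)$. Hence, for $\eps>0$,
\[
e^{v_nS(B)}\bb P[Z^n\in B,\ \pi^n\in\mc C]\le\mathbf R_n\big[Z^n\in B,\ \pi^n\in\mc C,\ \mc K^n\le S(B)+\eps\big]+e^{2Tn-\eps v_n}.
\]
The last term is super-exponentially small. A continuous path in the Skorohod closure of $B$ belongs to $B$. Letting $n\to\infty$ and then $\eps\downarrow0$, we obtain the upper bound with the infimum of $\widetilde I$ over the paths such that $\rho\in\mc C$, $Z(\rho)\in B$ and $\sum K_b^\pm(T)\le S(B)$. For such a path,
\[
S(B)\le\Var Z(\rho)\le\sum_{b,\pm}K_b^\pm(T)\le S(B)\,.
\]
So $Z(\rho)$ is a minimizer, and at a.e.\ time either both $k_b^+$ or both $k_b^-$ vanish. These are exactly the constraints which define $I_B$. This proves the upper bound and the compactness of the level sets.

The same argument, with $V_n/n$ in place of $S(B)$, proves the upper bound in Theorem~\ref{exact}.

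\section{Large deviations lower bound}\label{s6}

\subsection{The case $-1<\theta<1$}
Let $\hP$ be as in \eqref{RN1}, and fix $Y$ with $\hI(Y)<\infty$ and $\rho\in\mc O$. Note that $\Gamma=\Gamma^*$. Suppose that $B$ contains the ball of radius $\varrho$ around $\Gamma^\circ$. For small $\delta>0$, apply Proposition~\ref{low}(ii) with $y=\delta(\Gamma^\circ-\Gamma^*)$ and $\eps=\delta\varrho$. On the event considered there,
\[
\Gamma^n=\Big(1-\frac\delta\kappa\Big)\Gamma^*+\frac\delta\kappa\,\Gamma''\qquad\text{with}\quad\|\Gamma''-\Gamma^\circ\|<\varrho\,.
\]
So $\Gamma^n\in B$ by convexity, and $v_n\<\Lambda,\Gamma^n-\Gamma^*\>\le C\delta n$. Moreover $\pi^n\in\mc O$ and $|\Phi(J^n)-\Phi(J)|\le C\delta$. By \eqref{RN1}, the $\varliminf$ in Theorem~\ref{main} is at least $-\hI(Y)-\Phi(J)-C\delta$. Let $\delta\downarrow0$ and optimize over $Y$.

\subsection{Prescribed numbers of particles}
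From now on $\theta>1$. We call the expression in braces in \eqref{Isup} the \emph{cost} of a pair. It is additive in time, and jointly convex in $(\rho,j,k)$.

The \emph{heat flow} is the solution $\bar\rho$ of the heat equation with Neumann conditions, with $j=-\p_u\bar\rho$. Its cost is zero. Differentiating $\int[\bar\rho\log\bar\rho+(1-\bar\rho)\log(1-\bar\rho)]du$ shows that $\iint(\p_u\bar\rho)^2/\chi(\bar\rho)\le\log2$. At positive times $\bar\rho$ is smooth, and it takes values in $(0,1)$ unless it is identically $0$ or $1$.

If a pair of finite energy and finite cost is run faster by a factor $s$, then $j$ and $k$ are multiplied by $s$. By \eqref{Isup}, the new cost tends to the original one as $s\to1$.

\begin{proposition}\label{hit}
Let $I(\rho)<\infty$, and suppose that the mass $m(t)=\<\rho_t,1\>$ is monotone on each $[t_{i-1},t_i]$. Let $N_i^n$ and $V_n$ be as in Theorem~\ref{exact}, except that we only assume that $N_i^n/n\to m(t_i)$ and that, for each $i\ge1$, either $m(t_i)\in(0,1)$ or $N^n_i=N^n_{i-1}$ for all $n$. Then, for $\eps>0$,
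\[
\varliminf_{n\to\infty}\tfrac1n\log\mathbf R_n\big[\,\|\pi^n-\rho\|<\eps,\ n\<\pi^n_{t_i},1\>=N^n_i\text{ for all }i,\ n\mc K^n=V_n\big]\ge-I(\rho)\,.
\]
\end{proposition}

\begin{proof}
It suffices to treat $p=1$. Indeed, if the bound holds for every $\eps$, it also holds for some sequence $\eps_n\to0$. The density of $\mathbf R_n$ is a multiplicative functional. So we may use the Markov property at $t_1$, and apply the case $p=1$ on $[t_1,t_2]$ to the least favourable sequence of configurations allowed at time $t_1$. This sequence converges to $\rho_{t_1}$. We continue in the same way.

Let $p=1$, and fix a pair $(\rho,j)$ allowed in \eqref{Isup}, of finite cost $\mathsf c$. By passing to subsequences, and exchanging particles and holes if necessary, assume $N_1^n\ge N_0^n$. Then $k_b^-=0$. If $N_1^n=N_0^n$ for all $n$, then $k_b^+=0$ too, and Proposition~\ref{low}(i) concludes the proof. So assume $m(T)<1$, and put $\Delta=m(T)-m_0\ge0$.

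\emph{First stage.} Accelerate the pair so that it ends at time $T-\delta$. Call the new path $\rho^\delta$ and its cost $\mathsf c_\delta$. For $\lambda\in(0,1)$, the path $(1-\lambda)\rho^\delta+\lambda\bar\rho$ has cost at most $(1-\lambda)\mathsf c_\delta$ and gains mass $(1-\lambda)\Delta$. Apply Proposition~\ref{low}(i) to it, with a radius smaller than $\lambda\Delta/4$ if $\Delta>0$. Then let $\lambda=\lambda_n\downarrow0$ slowly enough. We obtain events on $[0,T-\delta]$, of $\mathbf R_n$-measure at least $e^{-n\mathsf c_\delta-o(n)}$, on which:
\begin{itemize}
\item $\pi^n$ is uniformly within $o(1)$ of $\rho^\delta$, and no particle is removed;
\item the final number of particles lies between $N_1^n-o(n)$ and $N_1^n$.
\end{itemize}
When $\Delta=0$, the last property holds because no particle is created.

\emph{Second stage.} Take any sequence of such final configurations. On the remaining interval, of length $\delta$, let $\bb Q$ be the law of the process with $E=0$, no removals, and creation rates $n\alpha_b$ which are switched off when the number of particles equals $N_1^n$. By Girsanov's formula, $\mathbf R_n\ge e^{-2n\kappa T}\bb Q$ on this interval.

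Without the switch, Proposition~\ref{hydro} shows that the number of creations, divided by $n$, converges in probability. The limit is positive. Otherwise the hydrodynamic limit would be the heat flow started from $\rho_T$ and would have traces equal to $1$, which is impossible as $m(T)<1$. So the $o(n)$ missing particles are created with $\bb Q$-probability tending to one. By Lemma~\ref{tight}, if $\delta$ is small, $\pi^n$ stays within $\eps/2$ of $\rho_T$ with $\bb Q$-probability tending to one.

Combining the two stages gives the lower bound $-\mathsf c_\delta$ for all small $\delta$. Let $\delta\downarrow0$ and optimize over $j$.
\end{proof}

Together with \eqref{RN2}, this completes the proof of Theorem~\ref{exact}.

\subsection{Tubes}
We first record a property of any continuous minimizer $z$ of $S$ on $B$ with $0\le m_0+z\le1$:
\begin{equation}\label{inside}
m_0+z(t)\in\{0,1\}\quad\Longrightarrow\quad z\equiv0\text{ on }[0,t]\,.
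\end{equation}
Indeed, suppose that $m_0+z(t)=1$ and that $z$ is not constant on $[0,t]$. By semicontinuity, $\sup\varphi^-<1-m_0$. So $z(s)=y$ for some $s<t$ and some $y\in(\sup\varphi^-,1-m_0)$. Replacing $z$ by $z\wedge y$ after time $s$ keeps the path in $B$ and decreases its variation, a contradiction. The other case is symmetric.

Now fix $\rho\in\mc O$ with $I_B(\rho)<\infty$, and let $z=Z(\rho)$. The contact sets $\{z=\varphi^-\}$ and $\{z=\varphi^+\}$ are compact and disjoint, and they do not contain $0$. Cover them by the interiors, relative to $[0,T]$, of finitely many disjoint closed intervals of $(0,T]$. We choose these of two kinds: \emph{lower} intervals, which do not meet $\{z=\varphi^+\}$, and \emph{upper} intervals, which do not meet $\{z=\varphi^-\}$. There is $\varrho>0$ such that $z-\varphi^-\ge\varrho$ outside the lower intervals, and $\varphi^+-z\ge\varrho$ outside the upper ones.

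On an interval where $\varphi^+-z\ge\varrho$, there are no times $s<t<s'$ with $z(t)<z(s)\wedge z(s')$. Otherwise we could raise the minimum of $z$ on $[s,s']$ slightly, and decrease the variation within $B$. The symmetric statement holds where $z-\varphi^-\ge\varrho$. Hence, on a lower interval $[a,a']$, $z$ is non-decreasing up to some time $\tau$ and non-increasing afterwards. The opposite holds on an upper interval, and $z$ is monotone on each of the remaining intervals.

For small $\delta$ we define a path $\rho^\delta$. For each lower or upper interval $[a,a']$, with turning point $\tau$:
\begin{itemize}
\item run $\rho|_{[a,\tau]}$ during $[a-2\delta,\tau-2\delta]$;
\item during $[\tau-2\delta,\tau+2\delta]$, run the heat flow from $\rho_\tau$ for a time $2\delta$, and then retrace it backwards;
\item run $\rho|_{[\tau,a']}$ during $[\tau+2\delta,a'+2\delta]$.
\end{itemize}
Accelerate the remaining pieces linearly so that they fit in between, and discard whatever falls after time $T$. The forward and backward heat flow is a device also used in \cite{fgn}. Its cost is $\int_0^{2\delta}\!\int_0^1(\p_u\bar\rho)^2/\chi(\bar\rho)$, which vanishes with $\delta$. Thus $\rho^\delta\to\rho$ uniformly and $\varlimsup_\delta I(\rho^\delta)\le I(\rho)$.

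The path $z^\delta=Z(\rho^\delta)$ is a monotone time change of $z$. It is piecewise monotone, it satisfies \eqref{inside}, and $\Var z^\delta\le S(B)$. By construction, if $s,t\in[0,T]$ and $|s-t|\le\delta$, then
\begin{equation}\label{margin}
z^\delta(s)\ge z(t)\ \text{ for $t$ in a lower interval},\qquad z^\delta(s)\le z(t)\ \text{ for $t$ in an upper interval}.
\end{equation}
Choose a partition $(t_i)_{0\le i\le p}$ of mesh at most $\delta$, such that $z^\delta$ is monotone on each of its intervals. Put $N_i^n-N_0^n=\lceil nz^\delta(t_i)\rceil$ if $t_i$ is within $\delta$ of a lower interval, and $N_i^n-N_0^n=\lfloor nz^\delta(t_i)\rfloor$ otherwise. Then $V_n\le nS(B)+2p$. By \eqref{inside}, Proposition~\ref{hit} applies to $\rho^\delta$.

On the event of that proposition, $Z^n$ is monotone between consecutive $t_i$. By \eqref{margin}, $Z^n\ge z\ge\varphi^-$ on the lower intervals and $Z^n\le z\le\varphi^+$ on the upper ones. If $\delta$ and $\eps$ are small, we also have $\|Z^n-z\|<\varrho$ and $\pi^n\in\mc O$. Hence $Z^n\in B$. By \eqref{RN2},
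\[
e^{v_nS(B)}\bb P[Z^n\in B,\ \pi^n\in\mc O]\ge n^{-2p(\theta-1)}e^{-nI(\rho^\delta)-o(n)}.
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ proves the lower bound.

\subsection{Paths of finite cost}
Call a path \emph{simple} if it is built as follows. It follows the heat flow for a positive time, reaching a profile $g_0$. It then passes through smooth $(0,1)$-valued profiles $g_1,\dots,g_k$, along the segments $(1-\tau^2)g_{i-1}+\tau^2g_i$, where $\tau\in[0,1]$ is affine in time. On these segments take $j=\int_u^1\p_t\rho$, so that $\dot J_1=0$. The integrands in the energy and in \eqref{Isup} are then bounded on the segments, also when $g_0\equiv0$ or $g_0\equiv1$. So simple paths have finite $I$.

It remains to show that $I_B\not\equiv\infty$. Using $z^\circ$, split $[0,T]$ into closed intervals $C_1,\dots,C_k$ such that $l_i:=\sup_{C_i}\varphi^-<u_i:=\inf_{C_i}\varphi^+$, and $l_1<0<u_1$. These extrema are attained. So every $z\in B$, with its jumps filled in, visits $[l_i,u_i]$ during $C_i$. Therefore
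\[
S(B)\ge\min\Big\{\sum_i|y_{i+1}-y_i|:\ y_1=0,\ y_i\in[l_i,u_i]\Big\}\,.
\]
By truncation, there is a minimizer $(y_i)$ with $0\le m_0+y_i\le1$.

Let $z=y_i$ on $C_i$, except very near the junctions. At a junction where $y_i\ne y_{i+1}$, let $z$ move from $y_i$ to $(y_i+y_{i+1})/2$ just before it, and on to $y_{i+1}$ just after it, each time quadratically as above. The midpoint lies strictly between the walls near the junction, so $z\in B$. Thus $z$ is a minimizer, and it satisfies \eqref{inside}. It is therefore the mass increment of a simple path with constant profiles $g_1,g_2,\dots$. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Part a) is immediate. For b), apply a) to small balls around the paths with $S<\infty$. These paths form a compact set containing $Z^n$, and $S$ is lower semicontinuous.

For c), the upper bound follows from \eqref{RN2}, the bound $\mathbf R_n\le e^{2Tn}\tP$, and the lower semicontinuity of the variation. For the lower bound, take a fine partition $(t_i)$ and a small $\lambda>0$. Let $\hat\rho_i$ be the result of running the heat flow from $\rho_{t_i}$ for a time $\lambda$, and put $g_i=(1-\lambda)\hat\rho_i+\lambda/2$. This gives a simple path within $\eps/2$ of $\rho$, whose mass has variation at most $\Var\<\rho_\cdot,1\>+\lambda$. Apply Proposition~\ref{hit} to it, use \eqref{RN2}, and let $\lambda\downarrow0$.
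\end{proof}

\appendix
\section{The counterexamples}\label{app}

\begin{proof}[Proof of Proposition~\ref{counter} a)]
The mechanism is the cube-root cost of staying above a curved wall, known for Brownian motion and random walks \cite{fs,ov}. It is of order $v_n^{1/3}$, and $v_n^{1/3}\ge n$ when $\theta\le-1$.

For $\eps\in(0,1]$ let $s_0'(r_0(t))=\eps\min\{T/2,T-t\}$, $r_1=\frac12$, and $\Gamma_b^*=\int_0^\cdot r_b$. The set $B=\{\Gamma:\Gamma_0\ge\Gamma_0^*\text{ on }[T/2,T]\}$ is admissible. By convexity its minimizer is $\Gamma^*$, with $\Lambda_0=\eps\mathbf 1_{[T/2,T]}dt$ and $\Lambda_1=0$. Below, the constants $c,C>0$ do not depend on $\eps$.

We have $|\Phi(J)|\le C\eps\|J\|$. By Lemma~\ref{tight} and Jensen's inequality, $\hE\,e^{-2n\Phi(J^n)}\le e^{C\eps n}$ for small $\eps$. Evaluating at the hydrodynamic limit of $\hP$ gives $\min I_B\le C\eps$. Put $X=v_n(\Gamma_0^n-\Gamma_0^*)$. By \eqref{RN1} and the Cauchy--Schwarz inequality,
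\begin{equation}\label{cs}
e^{v_nS(B)}\bb P[Z^n\in B]\le e^{C\eps n}\,\Big(\hE\exp\Big\{-2\eps\int_{T/2}^T|X_t|\,dt\Big\}\Big)^{1/2}.
\end{equation}

Let $\tau=(\eps^2v_n)^{-1/3}\le\eps^{-2/3}/n$, and let $h$ be the tent function of height $\tau$ on an interval $[t,t+2\tau]$. By \eqref{N},
\[
\int_t^{t+2\tau}|X_s|\,ds\ge\Big|\int h\,dX\Big|=\Big|n\int h\,d\mc N_0-n\int\frac h{c_0}\,dJ_0^n\Big|\,.
\]
Condition on the past at time $t$. The last term is at most $Cn\tau\sup_{t\le s\le t+2\tau}|J^n_0(s)-J_0^n(t)|$. By Lemma~\ref{tight} it tends to zero in probability, uniformly in $t$ and in $\eta_t$. The martingale term has variance of order $v_n\tau^3=\eps^{-2}$, and fourth moment at most $C\eps^{-4}$. By the Paley--Zygmund inequality, $\eps\int_t^{t+2\tau}|X_s|ds\ge c$ with conditional probability at least $c$, for large $n$.

There are $\lfloor T/4\tau\rfloor$ disjoint such intervals in $[T/2,T]$. So \eqref{cs} is at most $\exp\{(C\eps-c\eps^{2/3})n\}$. For small $\eps$ this contradicts the lower bound $\exp\{-n\min I_B-o(n)\}$.
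\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter} b)]
Let $a=1/(4T)$ and
\[
B=\{z:\ z(t)+z(T)\ge a(t+T)\text{ for all }t\}\,.
\]
This set is closed and convex, and it contains a ball around $z^\circ(t)=3at/2$. The constraint at $t=0$ gives $S(B)=aT$. The path $\rho_t\equiv\frac12+at$ has finite $I_B$.

Put $\delta=(\log\log n)^{-1/4}$ and $\tau=(\log n)^{-1/2}$. Choose initial configurations converging to $\frac12$, in which all sites with $x/n$ within $\delta$ of the boundary are occupied. If $Z^n\in B$ and $\mc K^n\le aT+\tau$, then $Z^n(t)\ge at-\tau$ for all $t$. By \eqref{RN2},
\[
e^{v_nS(B)}\bb P[Z^n\in B]\le e^{2Tn-\tau v_n}+e^{2Tn}\,\tP[\,Z^n(t)\ge at-\tau\text{ for all }t\,]\,.
\]
The first term is super-exponentially small. We show that the second one is too, which contradicts the lower bound.

Let $y(u)=(\delta-u\wedge(1-u))_+$ and $H_t(u)=y(u)^2/(8(t+\tau))$. Let $\bar\pi^n$ be the empirical measure of the holes. The sum of the increments of $\<\bar\pi^n,H\>$ caused by jumps in the bulk is
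\[
\<\bar\pi^n_T,H_T\>-\<\bar\pi^n_0,H_0\>-\int_0^T\<\bar\pi_t^n,\p_tH_t\>dt+\int_0^TH_t(\tfrac1n)\,dZ^n(t)\,.
\]
The first term is non-negative and the second vanishes. Consider the exponential martingale of $n$ times this sum. Its compensator increases if the exclusion rule is ignored, because $e^h+e^{-h}\ge2$. A hole at $x/n$ then contributes, including the term $\p_tH$, at most
\[
\Big[\frac1{4(t+\tau)}-\frac{y(x/n)^2}{16(t+\tau)^2}\Big]_+\mathbf 1\Big\{\tfrac xn\wedge(1-\tfrac xn)<\delta+\tfrac1n\Big\}+o(1)\,.
\]
This also holds at the two end sites, since $H$ decreases towards the interior. The sum over $x$ is at most $Cn/\sqrt{t+\tau}$. Hence $\widetilde{\bb E}\exp\{n\int H_t(\frac1n)dZ^n\}\le e^{Cn}$.

On the event under consideration, an integration by parts gives
\[
\int_0^TH_t(\tfrac1n)\,dZ^n(t)\ge\frac{(\delta-1/n)^2}8\int_0^T\frac{at-\tau}{(t+\tau)^2}\,dt\ge c\,\delta^2\log\frac1\tau-C\longrightarrow\infty\,.
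\]
Chebyshev's inequality concludes the proof.
\end{proof}

\end{document}
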